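\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\vr}{\varrho}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vf}{\mathbf{f}}
\newcommand{\vn}{\mathbf{n}}
\newcommand{\bphi}{\boldsymbol{\varphi}}
\newcommand{\bpsi}{\boldsymbol{\psi}}
\newcommand{\Div}{\mathrm{div}_x}
\newcommand{\Grad}{\nabla_x}
\newcommand{\D}{\mathrm{d}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dy}{\,\mathrm{d}y}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\intO}[1]{\int_\Omega #1 \dx}
\newcommand{\intI}[1]{\int_I\int_\Omega #1 \dx\dt}
\newcommand{\intS}[1]{\int_{\mathcal S}\int_\Omega #1 \dx\dt}
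\newcommand{\En}{\mathcal{E}}
\newcommand{\Dis}{\mathfrak{D}}
\newcommand{\Ov}[1]{\overline{#1}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Bounded absorbing sets and time--periodic flows of compressible fluids for all adiabatic exponents above $3/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the barotropic Navier--Stokes system in a three--dimensional bounded domain, driven by an arbitrary bounded force, has a bounded absorbing set for every adiabatic exponent $\gamma>\frac32$. This is the range of the Lions--Feireisl existence theory. For large data the result was known when $\gamma>\frac53$, which leaves out the monoatomic gas. The obstacle is that a concentrated mass may move fast and dissipate little energy. We overcome it by combining a damping estimate for the truncated density with an interaction estimate that limits concentration on average in time. As an application, we obtain time--periodic solutions for every bounded time--periodic force and every $\gamma>\frac32$.
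\end{abstract}

\section{Introduction}
\label{i}

A mathematical description of a forced fluid by attractors, invariant measures or periodic motions starts from one fact: the energy eventually stays below a bound that does not depend on the initial state. For incompressible fluids this follows at once from the Poincar\'e inequality. For compressible fluids it does not, as the force acts on the mass while the viscous dissipation ignores it, see Feireisl and Petzeltov\'a \cite{FP01}, Fanelli, Feireisl and Hofmanov\'a \cite{FFH}.

Let $\Omega\subset R^3$ be a bounded domain. The density $\vr=\vr(t,x)$ and the velocity $\vu=\vu(t,x)$ of a barotropic fluid obey the \emph{Navier--Stokes system}
\begin{align}
\partial_t\vr+\Div(\vr\vu)&=0, \label{i1}\\
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\Grad p(\vr)&=\Div\mathbb S(\Grad\vu)+\vr\vf, \label{i2}
\end{align}
with the viscous stress
\begin{equation}\label{i3}
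\mathbb S(\Grad\vu)=\mu\Big(\Grad\vu+\Grad^t\vu-\frac23\Div\vu\,\mathbb I\Big)+\eta\,\Div\vu\,\mathbb I,\qquad \mu>0,\ \eta\ge0,
\end{equation}
and the no--slip condition
\begin{equation}\label{i4}
\vu|_{\partial\Omega}=0 .
\end{equation}
The model pressure is $p=a\vr^\gamma$. The force $\vf=\vf(t,x)$ is only assumed measurable and bounded, $|\vf|\le F$. The total mass $M=\intO{\vr}>0$ is conserved. Neither $F$ nor $M$ is small.

Global weak solutions exist for $\gamma>\frac32$, see Lions \cite{L98} and Feireisl, Novotn\'y and Petzeltov\'a \cite{FNP}. If $\vf$ is the gradient of a time--independent potential, the energy, with the potential included, is a Lyapunov function. Convergence to equilibrium has then been studied in detail, see \cite{FP99} and, for recent decay estimates, Song and Xiong \cite{SX}. For general forces the theory has not reached the exponent $\frac32$. Feireisl and Petzeltov\'a \cite{FP01} proved the existence of a bounded absorbing set for $\gamma>\frac53$. Wang and Wang \cite{WW} treated $\gamma=\frac53$ when the mass is small in terms of the force. The time--periodic problem meets the same barrier. It was solved for $\gamma>\frac95$, in a box with slip boundary conditions, by Feireisl, Matu\v{s}\r{u}-Ne\v{c}asov\'a, Petzeltov\'a and Stra\v{s}kraba \cite{FMPS}, and for $\gamma>\frac53$ by Cai and Tan \cite{CT}. For heat conducting fluids, the entropy balance offers an additional bound on the dissipation, see \cite{FMNP}, which has no counterpart here.

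We remove this restriction in both problems. For \emph{every} $\gamma>\frac32$, and with $E$ denoting the total energy, we show
\[
\limsup_{t\to\infty}E(t)\le\En_\infty
\]
for all weak solutions, where $\En_\infty$ grows polynomially in $F$ and is independent of the solution. As far as we know, even the boundedness of a single trajectory was open for $\frac32<\gamma\le\frac53$ and general $M$ and $F$.

\medskip

The precise statement is Theorem \ref{TM} in Section \ref{M}. Its proof is built from the following steps.
\begin{itemize}
\item The starting point is the \emph{density damping} of Feireisl, Lu and Sun \cite{FLS}. They supply the density term missing from the dissipation by testing the momentum equation on the inverse divergence of a \emph{truncated} density, and then use it to absorb the forcing. Related test functions appear in \cite{FP01} and in Peng and Shi \cite{PS}. The estimates of \cite{FLS} operate inside an absorbing set, where the density is already bounded in $L^{5/3}$. We use the same device outside any such set. To do so, we keep the convective terms in the commutator form of Lions \cite{L98} and bound them pointwise by a potential of $\Grad\vu$, see Section \ref{dd}.

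\item The size of these terms depends on how strongly the mass concentrates. We control concentration by a second test function, a Riesz potential of the density, for which the convective terms have a sign, see Section \ref{ie}. This is the interaction Morawetz functional of Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT}, transplanted to a viscous fluid. Estimates in the same spirit were found by Serre \cite{Se} for inviscid gases, and by Plotnikov and Soko\l owski \cite{PlSo} and Frehse, Steinhauer and Weigant \cite{FSW} for steady viscous flows.

\item The interaction functional does not respect the no--slip condition. We cut it off in a layer whose width is a negative power of the energy. The layer is handled by the normal component of the momentum equation, see Section \ref{bl}.

\item A trace inequality of Adams' type \cite{Ad} converts these estimates into a lower bound on the dissipation which exceeds the work of the force, see Sections \ref{cm} and \ref{co}.

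\item The bounds are uniform with respect to an artificial pressure. They therefore yield time--periodic solutions, see Section \ref{tp}.
\end{itemize}

\section{Weak solutions to the barotropic Navier--Stokes system}
\label{w}

\subsection{Hypotheses on the pressure}

Let $p\in C[0,\infty)$, and let
\[
P(\vr)=\vr\int_0^\vr\frac{p(z)}{z^2}\,\D z
\]
be the pressure potential, assumed finite. We require
\begin{equation}\label{w1}
p(\vr)\ge a\vr^\gamma,\qquad \Ov a^{\,-1}P(\vr)\le p(\vr)\le\Ov a\,P(\vr),\qquad p(1)\le\Ov a,\qquad \gamma>\frac32,
\end{equation}
for some positive constants $a$, $\Ov a$. Monotonicity of $p$ is not needed. Since $0\le\vr P'=P+p\le(1+\Ov a)P$, we also have
\begin{equation}\label{w2}
p(\vr)\le\Ov a^{\,3}(1+\vr)^{1+\Ov a}.
\end{equation}

\begin{Remark}\label{Rp}
For fixed $\beta>\gamma$, the laws $p_\delta(\vr)=a\vr^\gamma+\delta\vr^\beta$, $0\le\delta\le1$, satisfy \eqref{w1} with constants independent of $\delta$.
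\end{Remark}

\subsection{Weak solutions}

The total energy is
\[
E(t)=\intO{\Big(\frac12\vr|\vu|^2+P(\vr)\Big)(t,\cdot)}.
\]
Initial data play no role below, so we work on an open time interval.

\begin{Definition}[\bf Finite energy weak solutions]\label{Dw}
A pair $(\vr,\vu)$ with $\vr\ge0$, $\vu\in L^2_{\rm loc}(T,\infty;W^{1,2}_0(\Omega;R^3))$ and $E\in L^\infty_{\rm loc}(T,\infty)$ is a \emph{weak solution} of \eqref{i1}--\eqref{i4} on $(T,\infty)$ if it has the following properties.
\begin{itemize}
\item {\bf Equation of continuity.} With $\vr$ and $\vu$ extended by zero outside $\Omega$,
\begin{equation}\label{w3}
\partial_tb(\vr)+\Div(b(\vr)\vu)=\big(b(\vr)-\vr b'(\vr)\big)\Div\vu\quad\mbox{in }\mathcal D'((T,\infty)\times R^3)
\end{equation}
for $b(\vr)=\vr$ and for all $b\in C^1[0,\infty)$ such that $b'$ has compact support.
\item {\bf Momentum equation.} Equation \eqref{i2} holds in $\mathcal D'((T,\infty)\times\Omega;R^3)$.
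\item {\bf Energy inequality.}
\begin{equation}\label{w4}
\frac{\D}{\D t}E+\intO{\mathbb S(\Grad\vu):\Grad\vu}\le\intO{\vr\vf\cdot\vu}\quad\mbox{in }\mathcal D'(T,\infty).
\end{equation}
\end{itemize}
\end{Definition}

For the isentropic pressure with $\gamma>\frac32$ and $\Omega$ of class $C^{2+\nu}$, such solutions exist for all initial data of finite energy, see \cite{FNP} and \cite[Chapter 7]{NS}.

\section{The energy balance and the exponent $5/3$}
\label{E}

We have $\intO{\mathbb S(\Grad\vu):\Grad\vu}\ge\mu\|\Grad\vu\|_{L^2}^2$ and $\intO{\vr|\vu|}\le(2ME)^{1/2}$. By \eqref{w4}, $E$ has a right--continuous representative of locally bounded variation, which we use from now on. For all $T<s<t$ it satisfies
\begin{align}
E(t)+\mu\int_s^t\|\Grad\vu\|_{L^2}^2\,\D\tau&\le E(s)+F\int_s^t(2ME)^{1/2}\,\D\tau, \label{E1}\\
E(t)^{1/2}&\le E(s)^{1/2}+F(M/2)^{1/2}(t-s). \label{E2}
\end{align}

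Thus the force supplies energy at a rate of at most $E^{1/2}$, up to a constant. The natural lower bound for the dissipation comes from the Sobolev inequality and interpolation between mass and energy:
\begin{equation}\label{E3}
\intO{\vr|\vu|^2}\le C\|\vr\|_{L^{3/2}}\|\Grad\vu\|_{L^2}^2\le CE^{\frac1{3(\gamma-1)}}\|\Grad\vu\|_{L^2}^2 .
\end{equation}
Even if all the energy is kinetic, \eqref{E3} guarantees only a dissipation rate of order $E^{1-\frac1{3(\gamma-1)}}$. This beats $E^{1/2}$ exactly when $\gamma>\frac53$. At a single time \eqref{E3} is sharp, as one sees by placing the whole mass in a small moving ball. We show that such states cannot persist.

\section{Main result -- dissipativity for $\gamma>3/2$}
\label{M}

We set
\begin{equation}\label{M1}
\alpha=\frac{3}{3\gamma+2},\qquad\mbox{so that}\quad\alpha<\frac6{13}<\frac12 .
\end{equation}

\begin{Theorem}[\bf Bounded absorbing set]\label{TM}
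Let $\Omega\subset R^3$ be a bounded domain of class $C^2$, let $p$ satisfy \eqref{w1}, and let $M>0$.

Then there is a constant $C$, depending only on $\Omega$, $M$, $\mu$, $\eta$, $a$, $\Ov a$ and $\gamma$, with the following property. If $|\vf|\le F$ and $(\vr,\vu)$ is a weak solution on $(T,\infty)$ of total mass $M$, then
\begin{equation}\label{M2}
E(t)\le\En_\infty:=C(1+F)^{\frac2{1-2\alpha}}\qquad\mbox{whenever}\quad s>T,\quad t\ge s+C\big(1+E(s)^\alpha\big).
\end{equation}
\end{Theorem}

\begin{Remark}\label{RM}
A weak solution defined for all $t\in R$ with bounded energy satisfies $E\le\En_\infty$ at all times; let $s\to-\infty$ in \eqref{M2}. In particular, this holds for every stationary or time--periodic weak solution. We do not claim that the power of $F$ is optimal.
\end{Remark}

\section{Proof of Theorem \ref{TM}}
\label{P}

In this section, $A\lesssim B$ means $A\le CB$ with $C$ depending only on the quantities listed in Theorem \ref{TM}. In particular, $C$ does not depend on $F$.

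\subsection{A lower bound on the dissipation}
\label{lb}

The theorem will be deduced from the following statement.

\begin{Proposition}\label{PD}
There are constants $c>0$ and $\En_0\ge1$, depending only on the quantities listed in Theorem \ref{TM}, with the following property. Let $I=[t_0,t_0+1]\subset(T,\infty)$ and suppose
\begin{equation}\label{P1}
\En\ge\max\{\En_0,50MF^2\},\qquad \frac12\En\le E(t)\le2\En\quad\mbox{for }t\in I.
\end{equation}
Then
\[
\Dis:=\int_I\|\Grad\vu\|_{L^2}^2\dt\ge c\,\En^{1-\alpha}.
\]
\end{Proposition}

We assume \eqref{P1} until the end of Section \ref{cm}. By \eqref{w1} and \eqref{E1},
\begin{equation}\label{P2}
F\lesssim\En^{1/2},\qquad\Dis\lesssim\En,\qquad\intO{\big(\vr|\vu|^2+p(\vr)\big)}\lesssim\En\quad\mbox{a.e. in }I .
\end{equation}

Let $\bphi\in C(I;C^1(\Ov\Omega;R^3))$ vanish on $\partial\Omega$, with $\partial_t\bphi\in L^2(I;L^\infty)$. Such a function is admissible in the momentum equation. Indeed, one mollifies in time and cuts off near $\partial\Omega$. The gradients of the cut--off functions remain bounded and converge pointwise, while all fluxes are integrable. As $\vr\vu$ is weakly continuous in time, we get
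\begin{align}
\mathcal M[\bphi]&:=\intI{\Big(\vr\vu\cdot\partial_t\bphi+\vr\vu\otimes\vu:\Grad\bphi+p(\vr)\Div\bphi\Big)}\nonumber\\
&=\Big[\intO{\vr\vu\cdot\bphi}\Big]_{t_0}^{t_0+1}+\intI{\Big(\mathbb S(\Grad\vu):\Grad\bphi-\vr\vf\cdot\bphi\Big)}.\nonumber
\end{align}
Hence, by \eqref{P2},
\begin{equation}\label{P3}
|\mathcal M[\bphi]|\lesssim\En^{1/2}\sup_{t\in I}\Big(\|\bphi\|_{L^\infty(\Omega)}+\|\Grad\bphi\|_{L^2(\Omega)}\Big).
\end{equation}
We shall apply \eqref{P3} to three test functions.

\subsection{Estimates in the boundary layer}
\label{bl}

Let $d(x)={\rm dist}(x,\partial\Omega)$ and $\Omega_h=\{x\in\Omega:d(x)<h\}$. Fix $h_0\in(0,1)$ so that $d\in C^2(\Ov{\Omega_{2h_0}})$, and a field $\vn\in C^1(\Ov\Omega;R^3)$ equal to $\Grad d$ in $\Omega_{2h_0}$. Note that $|\Omega_{2h}|\lesssim h$ for $h\le h_0$.

Let $G\in C^1[0,\infty)$ be non--decreasing, with $G(z)=z$ for $z\le1$ and $G$ constant for $z\ge2$. For $h\le h_0$, take $\bphi=G(d/h)\vn$. Then
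\[
\Grad\bphi=\frac1hG'(d/h)\,\vn\otimes\vn+G(d/h)\Grad\vn,\qquad\|\bphi\|_{L^\infty}\lesssim1,\qquad\|\Grad\bphi\|_{L^2}\lesssim h^{-1/2}.
\]
The first part of $\Grad\bphi$ contributes the non--negative quantity $h^{-1}G'(d/h)\big(\vr(\vu\cdot\vn)^2+p(\vr)\big)$ to the integrand of $\mathcal M[\bphi]$. The second part is bounded, so by \eqref{P2} its contribution is $\lesssim\En$ in absolute value. Therefore \eqref{P3} gives
\[
\frac1h\int_I\int_{\Omega_h}\Big(p(\vr)+\vr(\vu\cdot\vn)^2\Big)\dx\dt\lesssim\En+\En^{1/2}h^{-1/2}.
\]
In particular,
\begin{equation}\label{b1}
\int_I\int_{\Omega_h}\Big(p(\vr)+\vr(\vu\cdot\vn)^2\Big)\dx\dt\lesssim h\En\qquad\mbox{for}\quad\En^{-1}\le h\le h_0 .
\end{equation}

Below, $\chi_h\in C^1_c(\Omega)$ denotes a function of $d$ such that $0\le\chi_h\le1$, $\chi_h=0$ in $\Omega_{h/2}$, $\chi_h=1$ in $\Omega\setminus\Omega_h$, and
\begin{equation}\label{b2}
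|\mathbf a\cdot\Grad\chi_h|\lesssim\frac1h\mathbf 1_{\Omega_h}|\mathbf a\cdot\vn|\quad\mbox{for all }\mathbf a\in R^3,\qquad\|\Grad\chi_h\|_{L^2}\lesssim h^{-1/2}.
\end{equation}

\subsection{Density damping}
\label{dd}

Let $R={\rm diam}\,\Omega$, and define
\begin{equation}\label{d1}
w(t,x)=\int_\Omega\frac{|\Grad\vu(t,y)|}{|x-y|^2}\log\frac{2R}{|x-y|}\dy,\qquad x\in\Omega .
\end{equation}
Our aim here is the inequality
\begin{equation}\label{d2}
\En\lesssim\intI{\vr|\vu|w},
\end{equation}
valid once $\En_0$ is large enough.

\begin{enumerate}
\item {\bf Pointwise bounds.} Recall that $\vu$ is extended by zero. Integration along rays issuing from $x$ gives, for a.a. $(t,x)$,
\begin{equation}\label{d3}
|\vu(x)|\lesssim\int_\Omega\frac{|\Grad\vu(y)|}{|x-y|^2}\dy\lesssim w(x)
\end{equation}
and
\begin{align}
\int_\Omega\frac{|\vu(x)-\vu(y)|}{|x-y|^3}\dy&\le\int_{S^2}\int_0^R\frac1r\int_0^r|\Grad\vu(x+s\sigma)|\,\D s\,\D r\,\D\sigma\nonumber\\
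&=\int_{S^2}\int_0^R|\Grad\vu(x+s\sigma)|\log\frac Rs\,\D s\,\D\sigma\le w(x).\label{d4}
\end{align}

\item {\bf The test function.} Fix $b_1\in C^1[0,\infty)$ with $0\le b_1\le1$, $b_1=0$ on $[0,1]$ and $b_1=1$ on $[2,\infty)$. For $k\ge1$ put $b(\vr)=b_1(\vr/k)$. This is a smooth version of $k^{-1}(\min\{\vr,2k\}-\min\{\vr,k\})$. Uniformly in $k$,
\[
|b(\vr)-\vr b'(\vr)|\lesssim1,\qquad\intO{b(\vr)}\le\frac Mk .
\]
Let $N_\kappa=\omega_\kappa*\big(-\frac1{4\pi|z|}\big)$, where $\omega_\kappa$ is a standard radial mollifier. Then $\Delta N_\kappa=\omega_\kappa$, and $|\nabla N_\kappa(z)|\lesssim|z|^{-2}$, $|\nabla^2N_\kappa(z)|\lesssim|z|^{-3}$ uniformly in $\kappa>0$. For $\En^{-1}\le h\le h_0$ we take
\[
\bphi=\chi_h\bpsi,\qquad\bpsi=\nabla N_\kappa*b(\vr).
\]
Splitting the convolution at $|z|=k^{-1/3}$, and using Plancherel's identity for the gradient, we find
\begin{equation}\label{d5}
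\|\bpsi\|_{L^\infty}\lesssim k^{-1/3},\qquad\|\Grad\bpsi\|_{L^2}\lesssim1 .
\end{equation}
By \eqref{w3},
\[
\partial_t\bpsi=-\nabla^2N_\kappa*(b(\vr)\vu)+\nabla N_\kappa*\big[(b(\vr)-\vr b'(\vr))\Div\vu\big].
\]
Thus $\bphi$ is admissible, and $|\mathcal M[\bphi]|\lesssim h^{-1/2}\En^{1/2}$ by \eqref{P3}.

\item {\bf Convective terms.} At a point $x$ we have
\begin{align*}
\vr\vu\cdot\partial_t\bphi+\vr\vu\otimes\vu:\Grad\bphi
&=\chi_h\vr\vu\cdot\int_\Omega\nabla^2N_\kappa(x-y)\big(\vu(x)-\vu(y)\big)b(\vr(y))\dy\\
&\quad+\chi_h\vr\vu\cdot\nabla N_\kappa*\big[(b(\vr)-\vr b'(\vr))\Div\vu\big]+\vr(\vu\cdot\Grad\chi_h)(\vu\cdot\bpsi).
\end{align*}
By \eqref{d3}--\eqref{d5}, this expression is $\lesssim h^{-1}\vr|\vu|w$ in absolute value.

\item {\bf Pressure term.} We have $\Div\bphi=\chi_h\,\omega_\kappa*b(\vr)+\Grad\chi_h\cdot\bpsi$. By \eqref{b1}, \eqref{b2} and \eqref{d5},
\[
\intI{p(\vr)|\Grad\chi_h\cdot\bpsi|}\lesssim k^{-1/3}\En .
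\]
Letting $\kappa\to0$ by dominated convergence, we arrive at
\[
\intI{\chi_hp(\vr)b(\vr)}\lesssim k^{-1/3}\En+h^{-1/2}\En^{1/2}+h^{-1}\intI{\vr|\vu|w}.
\]

\item {\bf Conclusion.} The product $\chi_hb(\vr)$ equals $1$ unless $x\in\Omega_h$ or $\vr\le2k$. In the first case we use \eqref{b1}, and in the second \eqref{w2}. Moreover, $\vr|\vu|^2\lesssim\vr|\vu|w$ and $P\le\Ov ap$. Consequently,
\[
\frac12\En\le\int_IE\dt\lesssim\big(h+k^{-1/3}\big)\En+k^{1+\Ov a}+h^{-1/2}\En^{1/2}+h^{-1}\intI{\vr|\vu|w},
\]
with a constant independent of $h$ and $k$. Fix $h$ small and $k$ large so that the first term is absorbed by the left--hand side. Then take $\En_0\ge h^{-1}$ so large that the next two terms are absorbed as well. This proves \eqref{d2}.
\end{enumerate}

The values of $h$ and $k$ just chosen are not used again.

\subsection{The interaction estimate}
\label{ie}

Let $\En^{-1}\le h\le h_0$ be arbitrary, and set
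\[
\mathcal P_h(t)=\int_{\Omega\setminus\Omega_h}\int_{\Omega\setminus\Omega_h}\frac{p(\vr(t,x))\,\vr(t,y)}{|x-y|}\dx\dy .
\]
We claim that
\begin{equation}\label{e1}
\int_I\mathcal P_h\dt\lesssim h^{-1/2}\En .
\end{equation}

The kernel $K_\kappa(z)=(|z|^2+\kappa^2)^{1/2}$ is even and satisfies
\[
|\nabla K_\kappa|\le1,\qquad0\le\nabla^2K_\kappa\le\frac{\mathbb I}{K_\kappa},\qquad\Delta K_\kappa\ge\frac2{K_\kappa}.
\]
We write $\chi=\chi_h$ and take
\[
\bphi=\chi\bpsi,\qquad\bpsi=\nabla K_\kappa*(\chi\vr).
\]
Then $|\bpsi|\le M$. Since $|z|^{-1}$ is locally square integrable in $R^3$, we also have $\|\Grad\bpsi\|_{L^2(\Omega)}\lesssim1$. Both bounds use the mass only. The equation of continuity gives
\[
\partial_t\bpsi=-\nabla^2K_\kappa*(\chi\vr\vu)+\nabla K_\kappa*(\vr\vu\cdot\Grad\chi).
\]
Hence $\bphi$ is admissible, and \eqref{P3} yields
\begin{equation}\label{e2}
|\mathcal M[\bphi]|\lesssim h^{-1/2}\En^{1/2}.
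\end{equation}
On the other hand, $\mathcal M[\bphi]=\int_I(J_1+\dots+J_5)\dt$, where
\begin{align*}
J_1&=\intO{\chi p(\vr)\,\Delta K_\kappa*(\chi\vr)},\\
J_2&=\int_\Omega\int_\Omega(\chi\vr)(x)(\chi\vr)(y)\,\vu(x)\cdot\nabla^2K_\kappa(x-y)\big(\vu(x)-\vu(y)\big)\dx\dy,\\
J_3&=\intO{p(\vr)\Grad\chi\cdot\bpsi},\\
J_4&=\intO{\vr(\vu\cdot\Grad\chi)(\vu\cdot\bpsi)},\qquad
J_5=\intO{\chi\vr\vu\cdot\nabla K_\kappa*(\vr\vu\cdot\Grad\chi)}.
\end{align*}

\begin{itemize}
\item {\bf Integral $J_1$.} As $\Delta K_\kappa\ge2/K_\kappa$, Fatou's lemma gives
\[
\liminf_{\kappa\to0}\int_IJ_1\dt\ge2\int_I\mathcal P_h\dt .
\]

\item {\bf Integral $J_2$.} Exchanging $x$ and $y$, we obtain
\[
J_2=\frac12\int_\Omega\int_\Omega(\chi\vr)(x)(\chi\vr)(y)\big(\vu(x)-\vu(y)\big)\cdot\nabla^2K_\kappa(x-y)\big(\vu(x)-\vu(y)\big)\dx\dy\ge0 .
\]

\item {\bf Integral $J_3$.} By \eqref{b1} and \eqref{b2}, $\int_I|J_3|\dt\lesssim\En$.

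\item {\bf Integrals $J_4$ and $J_5$.} By \eqref{b2}, both contain the \emph{normal} component of the velocity in the layer. The Cauchy--Schwarz inequality and \eqref{P2} give
\[
|J_4|+|J_5|\lesssim\frac1h\En^{1/2}\Big(\int_{\Omega_h}\vr(\vu\cdot\vn)^2\dx\Big)^{1/2}.
\]
By \eqref{b1}, the integral of the right--hand side over $I$ is $\lesssim h^{-1/2}\En$.
\end{itemize}
Together with \eqref{e2}, these estimates prove \eqref{e1}.

\subsection{Concentration of mass}
\label{cm}

For fixed $t$ put
\[
Q(r)=\sup_{x\in R^3}\int_{|y-x|\le r}\vr(t,y)\dy,\qquad\mathcal L_h(t)=\int_{\Omega_h}p(\vr(t,x))\dx .
\]
Let $B$ be a ball of radius $r$. By H\"older's inequality and \eqref{w1}, the mass in $B\cap\Omega_h$ is $\lesssim\mathcal L_h^{1/\gamma}r^{3-3/\gamma}$. Let $q$ be the mass in $B\setminus\Omega_h$. The integral of the pressure over that set is $\gtrsim q^\gamma r^{3-3\gamma}$, and any two of its points are at distance at most $2r$. Hence $\mathcal P_h\gtrsim q^{\gamma+1}r^{2-3\gamma}$. Altogether,
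\begin{equation}\label{c1}
\frac{Q(r)}r\lesssim\mathcal L_h^{\frac1\gamma}\,r^{\frac{2\gamma-3}\gamma}+\mathcal P_h^{\frac1{\gamma+1}}\,r^{\frac{2\gamma-3}{\gamma+1}} .
\end{equation}

Let $r_j=2^{-j}R$. A dyadic decomposition of the kernel in \eqref{d1} gives
\[
w(x)\lesssim\sum_{j\ge0}\frac{j+1}{r_j^2}\int_{|y-x|\le r_j}|\Grad\vu(y)|\dy .
\]
By the Cauchy--Schwarz inequality and Fubini's theorem,
\[
\intO{\vr(x)\Big(\int_{|y-x|\le r}|\Grad\vu(y)|\dy\Big)^2}\lesssim r^3Q(r)\|\Grad\vu\|_{L^2}^2 .
\]
We sum in $L^2(\vr\dx)$. Since $\gamma>\frac32$, the powers of $r$ in \eqref{c1} are positive and the series converges:
\begin{equation}\label{c2}
\Big(\intO{\vr w^2}\Big)^{1/2}\lesssim\sum_{j\ge0}(j+1)\Big(\frac{Q(r_j)}{r_j}\Big)^{1/2}\|\Grad\vu\|_{L^2}\lesssim\Lambda^{1/2}\|\Grad\vu\|_{L^2},
\end{equation}
where
\[
\Lambda(t)=\mathcal L_h(t)^{\frac1\gamma}+\mathcal P_h(t)^{\frac1{\gamma+1}} .
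\]

Now choose
\[
h=\En^{-\frac2{3\gamma+2}},
\]
which lies in $[\En^{-1},h_0]$ if $\En_0$ is large. Jensen's inequality, \eqref{b1} and \eqref{e1} give
\begin{equation}\label{c3}
\int_I\Lambda\dt\lesssim(h\En)^{\frac1\gamma}+\big(h^{-1/2}\En\big)^{\frac1{\gamma+1}}=2\En^\alpha .
\end{equation}
The pair \eqref{c2}, \eqref{c3} replaces \eqref{E3}. We insert it in \eqref{d2}, using the energy bound for one factor of the velocity:
\[
\En\lesssim\int_I\Big(\intO{\vr|\vu|^2}\Big)^{1/2}\Big(\intO{\vr w^2}\Big)^{1/2}\dt
\lesssim\En^{1/2}\int_I\Lambda^{1/2}\|\Grad\vu\|_{L^2}\dt\lesssim\En^{\frac{1+\alpha}2}\Dis^{1/2}.
\]
Thus $\Dis\gtrsim\En^{1-\alpha}$, and Proposition \ref{PD} is proved.

\subsection{Conclusion, entering the absorbing set}
\label{co}

Since $\alpha<\frac12$, we can fix $\En_*=C(1+F)^{\frac2{1-2\alpha}}$ with $C$ so large that
\[
\En_*\ge\max\{\En_0,50MF^2\},\qquad2F(M\En)^{1/2}\le\frac{\mu c}2\En^{1-\alpha}\quad\mbox{for all }\En\ge\En_* .
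\]
Suppose $\En:=E(t_0)\ge\En_*$. Then $F(M/2)^{1/2}\le\frac1{10}\En^{1/2}$, so \eqref{E2} gives $E\le2\En$ on $I=[t_0,t_0+1]$. There are two cases.
\begin{itemize}
\item If $E(t)<\frac12\En$ for some $t\in I$, then \eqref{E2} gives $E(t_0+1)\le\frac34\En$.
\item Otherwise \eqref{P1} holds. Proposition \ref{PD} and \eqref{E1} then give $E(t_0+1)\le\En-\frac{\mu c}2\En^{1-\alpha}$.
\end{itemize}
With $c_1=\min\{\frac14,\frac{\mu c}2\}$, the concavity of $z\mapsto z^\alpha$ yields in both cases
\begin{equation}\label{f1}
E(t_0+1)^\alpha\le E(t_0)^\alpha-\alpha c_1\qquad\mbox{whenever }E(t_0)\ge\En_* .
\end{equation}
Hence $E(s+j)\le\En_*$ for some integer $0\le j\le1+E(s)^\alpha/(\alpha c_1)$.

Finally, let $E(t_0)\le2\En_*$. Then $E(t_0+1)\le2\En_*$, by \eqref{E2} if $E(t_0)\le\En_*$ and by \eqref{f1} otherwise. Moreover, $E\le4\En_*$ on $[t_0,t_0+1]$ by \eqref{E2}. It follows that $E(t)\le4\En_*$ for all $t\ge s+j$. The proof of Theorem \ref{TM} is complete.

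\section{Concluding discussion, the time--periodic problem}
\label{tp}

Theorem \ref{TM} provides the a priori bound needed to construct periodic motions. We write $\mathcal S=R/\omega Z$ for a given period $\omega>0$.

\begin{Theorem}[\bf Time--periodic solutions]\label{TP}
Let $\Omega\subset R^3$ be a bounded domain of class $C^{2+\nu}$, $\nu>0$. Let $p(\vr)=a\vr^\gamma$ with $a>0$ and $\gamma>\frac32$. Let $\vf\in L^\infty(\mathcal S\times\Omega;R^3)$ and $M>0$.

Then \eqref{i1}--\eqref{i4} has an $\omega$--periodic weak solution of total mass $M$. Its energy satisfies $E\le\En_\infty$, with $\En_\infty$ as in \eqref{M2}.
\end{Theorem}

The proof uses the approximation scheme of \cite{FNP}. Periodicity takes the place of the initial data in the compactness of the density, as in \cite{FMPS}, \cite{FMNP}. The new point is the bound in the last limit.

\subsection{Approximate problem and compactness results}

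Fix $\beta=\gamma+15$ and $0<\ep,\delta\le1$. Let $p_\delta$ be as in Remark \ref{Rp}, with potential $P_\delta$ and total energy $E_\delta$. Let $X_n$ be spanned by the first $n$ eigenfunctions of the vector Dirichlet Laplacian. We look for $\omega$--periodic $\vr$ and $\vu\in C(\mathcal S;X_n)$ such that
\begin{equation}\label{t1}
\partial_t\vr+\Div(\vr\vu)=\ep\Delta_x\vr,\qquad\Grad\vr\cdot\vn|_{\partial\Omega}=0,\qquad\intO{\vr}=M,
\end{equation}
and, for all $\bphi\in X_n$,
\begin{align}
\frac{\D}{\D t}\intO{\vr\vu\cdot\bphi}&=\intO{\Big[\big(\vr\vu\otimes\vu-\mathbb S(\Grad\vu)\big):\Grad\bphi-\ep(\Grad\vr\cdot\Grad)\vu\cdot\bphi\Big]}\nonumber\\
&\quad+\intO{\Big[p_\delta(\vr)\Div\bphi+\vr\vf\cdot\bphi\Big]}.\label{t2}
\end{align}
Multiplying \eqref{t1} by $\vr$ and by $\log\vr$, and using periodicity, we get
\begin{equation}\label{t3}
2\ep\intS{|\Grad\vr|^2}=-\intS{\vr^2\Div\vu},\qquad\intS{\vr\,\Div\vu}\le0 .
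\end{equation}

We quote three results from \cite[Sections 2--4]{FNP}, see also \cite[Chapter 7]{NS}. Limits are taken along subsequences, a bar denotes a weak limit, and $\lambda=\frac43\mu+\eta$. In each case the sequence is assumed to have bounded energy and velocities bounded in $L^2(\mathcal S;W^{1,2}_0)$. In each case the products $\vr\vu$ and $\vr\vu\otimes\vu$ converge weakly in $L^q$, for some $q>1$, to the corresponding products of the limits.

\begin{itemize}
\item[\bf (C1)] Let $\ep,\delta$ be fixed, $n\to\infty$, and let $\vr_n^{\beta/2}$ be bounded in $L^2(\mathcal S;W^{1,2})$. Then the limit satisfies \eqref{t1} a.e., with $\vr\in L^{\beta+1}(\mathcal S\times\Omega)$. It also satisfies \eqref{t2} for all $\bphi\in C^1_c(\Omega;R^3)$, the relations \eqref{t3}, and \eqref{w4} for $E_\delta$.

\item[\bf (C2)] Let $\delta$ be fixed, $\ep\to0$, and let $\vr_\ep$ be bounded in $L^{\beta+1}(\mathcal S\times\Omega)$. Then the limit satisfies \eqref{w3}, and \eqref{i2} with the pressure $\Ov{p_\delta(\vr)}$. For all $\zeta\in C_c^\infty(\mathcal S\times\Omega)$,
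\[
\lim_{\ep\to0}\intS{\zeta\big(p_\delta(\vr_\ep)-\lambda\Div\vu_\ep\big)\vr_\ep}=\intS{\zeta\big(\Ov{p_\delta(\vr)}-\lambda\Div\vu\big)\vr}.
\]

\item[\bf (C3)] Let $\delta\to0$, where $(\vr_\delta,\vu_\delta)$ are weak solutions with the pressure $p_\delta$. Then $p_\delta(\vr_\delta)\vr_\delta^\theta$ is bounded in $L^1(\mathcal S\times\Omega)$ for some $\theta>0$. The limit satisfies \eqref{w3}, and \eqref{i2} with the pressure $\Ov{p(\vr)}$. Let $T_k(z)=kT(z/k)$, with $T$ smooth and concave, $T(z)=z$ for $z\le1$, and $T(z)=2$ for $z\ge3$. Then
\begin{align}
a\limsup_{\delta\to0}\|T_k(\vr_\delta)-T_k(\vr)\|_{L^{\gamma+1}(\mathcal S\times\Omega)}^{\gamma+1}
&\le\lambda\intS{\Big(\Ov{T_k(\vr)\Div\vu}-\Ov{T_k(\vr)}\,\Div\vu\Big)}\nonumber\\
&\le C,\label{t4}
\end{align}
with $C$ independent of $k$.
\end{itemize}

In the cited works the approximate solutions start from prescribed data. The assertions (C2) and (C3) are proved there from the stated bounds alone, with test functions compactly supported in time. They therefore apply to periodic functions. In (C1) the data are used at two points. The first is the parabolic $L^q$ estimate for \eqref{t1}, which for periodic functions follows after a cut--off in time. The second is the strong $L^2$ convergence of $\Grad\vr_n$, which here follows from the identity in \eqref{t3}, valid for $\vr_n$ and for the limit.

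We shall also use that \eqref{E2} and periodicity imply
\begin{equation}\label{t5}
\sup_{\mathcal S}E_\delta\le C\Big(1+\int_{\mathcal S}E_\delta\dt\Big).
\end{equation}
From now on, constants may also depend on $F$ and $\omega$.

\subsection{Proof of Theorem \ref{TP}}

\begin{enumerate}
\item {\bf The linearized problem.} Let $\vv\in C(\mathcal S;X_n)$, and consider \eqref{t1} with $\vv$ in place of $\vu$. Its period map on $C(\Ov\Omega)$ is compact, strongly positive, and preserves the integral. By the Krein--Rutman theorem there is exactly one periodic solution $\vr=\vr[\vv]$ of mass $M$, and it is positive.

Put $y=\|\vr\|_{L^2}^2$ and $L=\int_{\mathcal S}\|\Div\vv\|_{L^\infty}\dt$. Then
\[
y'+2\ep\|\Grad\vr\|_{L^2}^2\le\|\Div\vv\|_{L^\infty}\,y,\qquad y^{5/3}\le C\big(1+\|\Grad\vr\|_{L^2}^2\big),
\]
the latter by Nash's inequality. Hence $\max y\le e^L\min y$ and $(\min y)^{5/3}\le C(\ep)(1+L\max y)$. So $y\le C(\ep,L)$. Parabolic regularity and uniqueness show that $\vv\mapsto\vr[\vv]$ is continuous, and bounded on bounded sets, with values in $C(\mathcal S;C^1(\Ov\Omega))$. Moreover,
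\begin{equation}\label{t6}
\intO{\vr|\bphi|^2}\ge c(n,\ep,L)\|\bphi\|_{X_n}^2\qquad\mbox{for all }\bphi\in X_n .
\end{equation}
Otherwise, weak compactness in $L^2$ would give a density of mass $M$ carried by the zero set of a non--zero element of $X_n$. This is impossible, because these elements are real analytic in $\Omega$.

In \eqref{t2}, take $\vr=\vr[\vv]$ and replace the transporting velocity by $\vv$. This is a linear periodic system of ordinary differential equations for $\vu$. Without the last integral, its solutions satisfy
\[
\frac{\D}{\D t}\intO{\frac12\vr|\vu|^2}+\intO{\mathbb S(\Grad\vu):\Grad\vu}=0,
\]
so the homogeneous system has no non--zero periodic solution. The full system thus has a unique periodic solution $\vu=\mathcal T\vv$. The same energy computation and \eqref{t6} bound it in $W^{1,\infty}(\mathcal S;X_n)$ for $\vv$ in bounded sets. Hence $\mathcal T$ is compact on $C(\mathcal S;X_n)$, and it is continuous by uniqueness.

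\item {\bf Fixed point and the limit $n\to\infty$.} If $\vu=\sigma\mathcal T\vu$ with $0<\sigma\le1$, then
\[
\frac{\D}{\D t}\intO{\Big(\frac12\vr|\vu|^2+\sigma P_\delta(\vr)\Big)}+\intO{\Big(\mathbb S(\Grad\vu):\Grad\vu+\sigma\ep P_\delta''(\vr)|\Grad\vr|^2\Big)}=\sigma\intO{\vr\vf\cdot\vu}.
\]
We integrate over $\mathcal S$ and use $P_\delta''\ge\delta\beta\vr^{\beta-2}$ to obtain
\[
\int_{\mathcal S}\Big(\|\Grad\vu\|_{L^2}^2+\sigma\|\Grad\vr^{\beta/2}\|_{L^2}^2\Big)\dt\le C(\ep,\delta)\,\sigma\int_{\mathcal S}\|\vr\|_{L^{6/5}}^2\dt .
\]
As the mass is fixed, $\|\vr\|_{L^\beta}^\beta\le C(1+\|\Grad\vr^{\beta/2}\|_{L^2}^2)$. Since $\beta>2$, we conclude that
\begin{equation}\label{t7}
\int_{\mathcal S}\Big(\|\Grad\vu\|_{L^2}^2+\|\vr^{\beta/2}\|_{W^{1,2}}^2\Big)\dt\le C(\ep,\delta),
\end{equation}
uniformly in $n$ and $\sigma$.

For fixed $n$, \eqref{t7} bounds $L$, hence $\sup_t\|\vr\|_{L^2}$, and hence the time integral of the energy. Inequality \eqref{t5} holds equally with $\sigma P_\delta$ in place of $P_\delta$. Together with \eqref{t6}, it bounds $\vu$ in $C(\mathcal S;X_n)$ uniformly in $\sigma$. The Leray--Schauder theorem gives a solution of \eqref{t1}, \eqref{t2}.

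For this solution, \eqref{t5} and \eqref{t7} yield
\[
\sup E_\delta\le C(\ep,\delta)\big(1+\sup_t\|\vr\|_{L^{3/2}}\big)\le C(\ep,\delta)\big(1+(\sup E_\delta)^{1/\beta}\big).
\]
So the energy is bounded uniformly in $n$, and (C1) applies.

\item {\bf Bounds independent of $\ep$.} Let $Z=1+\sup_t\|\vr\|_{L^\beta}$. By \eqref{w4} and \eqref{t3},
\[
\int_{\mathcal S}\|\Grad\vu\|_{L^2}^2\dt\le CZ^2,\qquad\ep\int_{\mathcal S}\|\Grad\vr\|_{L^2}^2\dt\le CZ^3 .
\]
Let $\mathcal B$ be Bogovskii's right inverse of the divergence. It maps $L^q$ functions of zero mean boundedly into $W^{1,q}_0$, $1<q<\infty$, and $\|\mathcal B[\Div\mathbf g]\|_{L^2}\le C\|\mathbf g\|_{L^2}$ if $\mathbf g\cdot\vn|_{\partial\Omega}=0$, see \cite[Chapter 3]{NS}. We test \eqref{t2} on $\bphi=\mathcal B[\vr-M/|\Omega|]$, for which
\[
\|\bphi\|_{L^\infty}+\|\Grad\bphi\|_{L^\beta}\le CZ,\qquad\|\partial_t\bphi\|_{L^2}\le C\big(Z\|\vu\|_{L^6}+\ep\|\Grad\vr\|_{L^2}\big).
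\]
We also have $\|\vr\vu\|_{L^2}\le CZ\|\vu\|_{L^6}$ and $\|\vr|\vu|^2\|_{L^{3/2}}\le CZ\|\vu\|_{L^6}^2$. After integration over $\mathcal S$, every term except the pressure is therefore bounded by $CZ^4$. Thus
\[
\intS{p_\delta(\vr)\Big(\vr-\frac M{|\Omega|}\Big)}\le CZ^4,\qquad\mbox{whence}\qquad\intS{p_\delta(\vr)(1+\vr)}\le CZ^4 .
\]
By \eqref{t5}, $Z^\beta\le C(\delta)(1+\sup E_\delta)\le C(\delta)Z^4$. Consequently $Z\le C(\delta)$, and the hypotheses of (C2) hold.

\item {\bf The limit $\ep\to0$.} Since $(p_\delta(x)-p_\delta(y))(x-y)\ge\delta|x-y|^{\beta+1}$, the identity in (C2) gives, for $\zeta\ge0$,
\[
\delta\limsup_{\ep\to0}\intS{\zeta|\vr_\ep-\vr|^{\beta+1}}\le\lambda\intS{\zeta\big(\Ov{\vr\,\Div\vu}-\vr\,\Div\vu\big)}.
\]
In particular, the integrable function $\Ov{\vr\,\Div\vu}-\vr\,\Div\vu$ is non--negative. Its integral over $\mathcal S\times\Omega$ is non--positive. Indeed, \eqref{t3} holds for $\vr_\ep$, while \eqref{w3} with $b=\vr\log\vr$, admissible by approximation, gives $\intS{\vr\,\Div\vu}=0$. So this function vanishes, and $\vr_\ep\to\vr$ a.e. along a subsequence.

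The bound in $L^{\beta+1}$ now gives convergence of $p_\delta(\vr_\ep)$ and $P_\delta(\vr_\ep)$ in $L^1$. Hence \eqref{i2} and \eqref{w4} pass to the limit. We obtain a periodic weak solution $(\vr_\delta,\vu_\delta)$ with the pressure $p_\delta$.

\item {\bf The limit $\delta\to0$.} By Theorem \ref{TM} and Remarks \ref{Rp} and \ref{RM}, the energy of $(\vr_\delta,\vu_\delta)$ is bounded \emph{uniformly in} $\delta$. By \eqref{E1}, $\vu_\delta$ is then bounded in $L^2(\mathcal S;W^{1,2}_0)$. So (C3) applies.

In \eqref{w3} take $b(\vr)=\vr\int_1^\vr T_k(z)z^{-2}\,\D z$. This function is affine for large $\vr$, is admissible by approximation at $\vr=0$, and satisfies $\vr b'-b=T_k$. By periodicity,
\[
\intS{T_k(\vr_\delta)\Div\vu_\delta}=0=\intS{T_k(\vr)\Div\vu}.
\]
The integral in \eqref{t4} therefore equals
\[
\intS{\big(T_k(\vr)-\Ov{T_k(\vr)}\big)\Div\vu}.
\]
The difference $T_k(\vr)-\Ov{T_k(\vr)}$ is $O(k^{1-\gamma})$ in $L^1$ by the energy bound, and it is bounded in $L^{\gamma+1}$ by \eqref{t4}. It thus tends to zero in $L^2$ as $k\to\infty$, and so does the left--hand side of \eqref{t4}. Since $\|\vr_\delta-T_k(\vr_\delta)\|_{L^1}\le Ck^{1-\gamma}$, and likewise for $\vr$, we get $\vr_\delta\to\vr$ in $L^1(\mathcal S\times\Omega)$.

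The bound on $p_\delta(\vr_\delta)\vr_\delta^\theta$ then gives $p_\delta(\vr_\delta)\to p(\vr)$ and $P_\delta(\vr_\delta)\to P(\vr)$ in $L^1$. Hence \eqref{i2} and \eqref{w4} hold in the limit. The energy bound follows from Remark \ref{RM}, and Theorem \ref{TP} is proved.
\end{enumerate}

\medskip

We close with the limits of the method. The inequality $\alpha<\frac12$ holds for all $\gamma>\frac43$, but the series in \eqref{c2} is summed using $\gamma>\frac32$, and we obtain no result for $\gamma\le\frac32$. The $C^2$ regularity of the boundary is used in Section \ref{bl}, so Lipschitz domains are not covered. Flows driven through the boundary are not covered either.

\begin{thebibliography}{99}

\bibitem{Ad} D.~R. Adams. Traces of potentials arising from translation invariant operators. {\em Ann. Scuola Norm. Sup. Pisa} 25:203--217, 1971.

\bibitem{CT} H.~Cai and Z.~Tan. Weak time-periodic solutions to the compressible Navier--Stokes equations. {\em Acta Math. Sci. Ser. B} 36:499--513, 2016.

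\bibitem{CKSTT} J.~Colliander, M.~Keel, G.~Staffilani, H.~Takaoka, and T.~Tao. Global existence and scattering for rough solutions of a nonlinear Schr\"odinger equation on $R^3$. {\em Comm. Pure Appl. Math.} 57:987--1014, 2004.

\bibitem{FFH} F.~Fanelli, E.~Feireisl, and M.~Hofmanov\'a. Ergodic theory for energetically open compressible fluid flows. {\em Phys. D} 423:132914, 2021.

\bibitem{FLS} E.~Feireisl, Y.~Lu, and Y.~Sun. Unconditional stability of equilibria in thermally driven compressible fluids. arXiv preprint, January 2024.

\bibitem{FMPS} E.~Feireisl, \v{S}.~Matu\v{s}\r{u}-Ne\v{c}asov\'a, H.~Petzeltov\'a, and I.~Stra\v{s}kraba. On the motion of a viscous compressible fluid driven by a time-periodic external force. {\em Arch. Ration. Mech. Anal.} 149:69--96, 1999.

\bibitem{FMNP} E.~Feireisl, P.~B. Mucha, A.~Novotn\'y, and M.~Pokorn\'y. Time-periodic solutions to the full Navier--Stokes--Fourier system. {\em Arch. Ration. Mech. Anal.} 204:745--786, 2012.

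\bibitem{FNP} E.~Feireisl, A.~Novotn\'y, and H.~Petzeltov\'a. On the existence of globally defined weak solutions to the Navier--Stokes equations. {\em J. Math. Fluid Mech.} 3:358--392, 2001.

\bibitem{FP99} E.~Feireisl and H.~Petzeltov\'a. Large-time behaviour of solutions to the Navier--Stokes equations of compressible flow. {\em Arch. Ration. Mech. Anal.} 150:77--96, 1999.

\bibitem{FP01} E.~Feireisl and H.~Petzeltov\'a. Bounded absorbing sets for the Navier--Stokes equations of compressible fluid. {\em Comm. Partial Differential Equations} 26:1133--1144, 2001.

\bibitem{FSW} J.~Frehse, M.~Steinhauer, and W.~Weigant. The Dirichlet problem for steady viscous compressible flow in three dimensions. {\em J. Math. Pures Appl.} 97:85--97, 2012.

\bibitem{L98} P.-L. Lions. {\em Mathematical Topics in Fluid Mechanics, Vol.~2: Compressible Models}. Oxford University Press, 1998.

\bibitem{NS} A.~Novotn\'y and I.~Stra\v{s}kraba. {\em Introduction to the Mathematical Theory of Compressible Flow}. Oxford University Press, 2004.

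\bibitem{PS} Y.-F. Peng and X.~Shi. Exponential decay for Lions--Feireisl's weak solutions to the barotropic compressible Navier--Stokes equations in 3D bounded domains. arXiv:1805.06352, 2018.

\bibitem{PlSo} P.~I. Plotnikov and J.~Soko\l owski. Concentrations of stationary solutions to compressible Navier--Stokes equations. {\em Comm. Math. Phys.} 258:567--608, 2005.

\bibitem{Se} D.~Serre. Divergence-free positive symmetric tensors and fluid dynamics. {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 35:1209--1234, 2018.

\bibitem{SX} X.~Song and C.~Xiong. Uniform exponential stability for finite energy weak solutions to the barotropic compressible Navier--Stokes equations with large potential external forces. arXiv:2610.35320, 2026.

\bibitem{WW} X.~Wang and W.~Wang. On global behavior of weak solutions to the Navier--Stokes equations of compressible fluid for $\gamma=5/3$. {\em Bound. Value Probl.} 2015:176, 2015.

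\end{thebibliography}

\end{document}
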